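\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\wt{\widetilde}

\begin{document}

\begin{center}
\Large\bf The fully parabolic Keller--Segel system:\\ from small cell diffusion to spike dynamics
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The limit of vanishing cell diffusion is studied for one-dimensional chemotaxis systems in which the chemicals obey parabolic equations. The density may concentrate into Dirac masses, which interact with their own past through a singular kernel. We prove that the limit system has a unique global measure-valued entropy solution, which is a Lipschitz function of the data. It is reached at the rate $\sqrt\eps$ in Wasserstein distance, where $\eps$ is the cell diffusivity. No smallness and no sign condition on the chemotactic response are assumed. For the Keller--Segel system, every compactly supported density collapses in the limit to one Dirac mass in finite time, and for small $\eps$ the corresponding spike lasts for an exponentially long time.
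\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Cells which secrete their own attractant tend to gather in small clusters. The standard description of this behaviour is due to Keller and Segel \cite{KS}. In one space dimension and in scaled variables, the cell density $\rho$ and the concentration $S$ of the attractant satisfy
\begin{equation}\label{KS}
\pa_t\rho+\pa_x(\chi\rho\,\pa_xS)=\eps\,\pa_{xx}\rho,\qquad
\pa_tS-\pa_{xx}S+S=\rho .
\end{equation}
Here $\chi>0$ is the chemotactic sensitivity and $\eps>0$ measures the random motility of the cells. The attractant is produced by the cells, diffuses and is degraded. Models for travelling bands of bacteria have the same form, with a nonlinear response to the gradient and a second chemical, a nutrient, which the cells consume \cite{Sara}.

Solutions of \eqref{KS} do not blow up in one dimension \cite{OY,HP}. When $\eps/\chi$ is small, they develop instead narrow spikes, which move and merge. On an interval, the profile and the motion of a spike have been described by asymptotic expansions \cite{HP,KKW}, and the local stability of a stationary spike is proved in \cite{Chen}. A description valid for arbitrary data, through the birth and the collisions of spikes, requires passing to the limit $\eps\to0$. One has then to give a meaning to the limit system when $\rho$ is a measure, to show that it is well posed, and to prove convergence.

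These questions are well understood when $\pa_tS$ is dropped from \eqref{KS}. In that case $S$ is the convolution of $\rho(t)$ with a fixed kernel, and the limit is an aggregation equation. Its measure solutions were built as gradient flows by Carrillo {\sl et al.} \cite{CDFLS}. James and Vauchelet \cite{JV1,JV2} treated nonlinear responses, defining the flux by the chain rule for functions of bounded variation; see also \cite{NPS} for such a flux and \cite{BCDP} for the link with scalar conservation laws. Convergence at the rate $\sqrt\eps$ is proved for semiconvex Lipschitz potentials in \cite{LST}. In another direction, Dolak and Schmeiser \cite{DS} derived a drift equation without cell diffusion for a prescribed smooth signal, and coupled it numerically to reaction-diffusion equations. To our knowledge, for a parabolic signal, neither uniqueness after concentration nor convergence has been proved.

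The obstacle is memory. The gradient $\pa_xS(t)$ involves $\rho(t-s)$ through $\pa_xG(s)$, where $G$ is the heat kernel. Since $\|\pa_xG(s)\|_\infty$ is of order $1/s$, conservation of mass does not even bound the velocity. Comparing two solutions in Wasserstein distance costs one more derivative, and leads to $s^{-3/2}$. For fixed $\eps$ the singularity is compensated by the diffusion of the cells (see e.g. \cite{TT}), but this effect disappears in the limit.

We answer the three questions on the real line, for any finite number of parabolic signals, produced or consumed, and for a general response. Two observations are used. First, $\pa_xS$ is the sum of a multiple of the cumulative mass and of a Lipschitz function, whose main part is the heat potential of the {\em flux}. Working with the flux saves one derivative in the comparison of two solutions. Second, $|\pa_xG|$ is the time derivative of a bounded function. Used as a weight, this function controls the remaining $1/s$ singularity, both for the density and for the difference of two cumulative masses.

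Several tools come from earlier work. The velocity of a spike is Vol'pert's average \cite{Volpert}, as in \cite{JV1}, and the admissibility condition is Oleinik's \cite{Ol}. The use of the mass coordinate follows \cite{BBL,Brenier,NS}, and the regularization which gives $\sqrt\eps$ is in the manner of Kuznetsov \cite{Kuz}. Our weight plays the same part as Alinhac's ghost weight for wave equations \cite{Al}. The method relies on the order of the real line and gives nothing in higher dimensions.

The model and its formal limit are presented in Section \ref{SecModel}. Entropy solutions are defined in Section \ref{SecDef}, where the main results are stated. Section \ref{SecS} contains the estimates on the signals. Existence, uniqueness and convergence are proved together in Section \ref{SecStab}. Section \ref{SecSpikes} deals with the dynamics of spikes and with the long time behaviour of \eqref{KS}.

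%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modelling}\label{SecModel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Parabolic model}

We consider $n$ chemicals $S=(S_1,\dots,S_n)$ with diffusivities $D_k>0$, and a cell density of total mass one. For $x\in\RR$ the system reads
\begin{align}
&\pa_t\rho+\pa_x\big(a(S,\pa_xS)\rho\big)=\eps\,\pa_{xx}\rho,\label{eqrho}\\
&\pa_tS_k-D_k\pa_{xx}S_k=g_k(S)+h_k(S)\rho,\qquad k=1,\dots,n,\label{eqS}
\end{align}
with initial data $(\rho^{ini},S^{ini})$. Any other mass can be absorbed in $h$. The functions $a$, $g$, $h$ are smooth, and we assume that for some $q\ge0$ and every $r>0$,
\begin{equation}\label{H}
|g(s)|+|h(s)|\le C(1+|s|),\qquad |a(s,p)|\le C_r(1+|p|)^q\quad\mbox{for }|s|\le r .
\end{equation}
Throughout, $0\le\eps\le\eps_0:=\min(1,\frac12\min_kD_k)$. System \eqref{KS} corresponds to $n=1$, $D_1=1$, $a=\chi p$, $g=-s$, $h=1$. The model of \cite{Sara} with smooth responses corresponds to $n=2$, $a=a_1(p_1)+a_2(p_2)$, $g=(-\alpha s_1,0)$, $h=(\beta,-\gamma s_2)$.

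We call the data {\em regular} if $\rho^{ini}\in C_c^\infty(\RR)$ is a probability density and $S^{ini}$ is bounded together with all its derivatives. For $\eps>0$, the triple $(\rho,S,\pa_xS)$ solves a semilinear heat system in divergence form. By the standard theory, regular data generate a unique local solution with bounded derivatives of all orders, which we call a {\em regular solution}. It can be continued as long as $\|\rho\|_\infty+\|S\|_{W^{1,\infty}}$ stays bounded. For $t>0$, $\rho$ is a positive probability density, and $\rho$ and its derivatives have Gaussian decay.

\subsection{Formal limit}

Consider a spike of mass $\mu$ and width of order $\eps$, moving at speed $u$. Across it $S$ is almost constant, and \eqref{eqS} reduces to $-D_k\pa_{xx}S_k=h_k(S)\rho$. Hence $\pa_xS$ is an affine function of the fraction $\theta$ of the mass of the spike lying to the left of $x$:
$$
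\pa_xS=p_\theta:=(1-\theta)p^-+\theta p^+ ,
$$
where $p^\pm$ are the gradients on both sides. Equation \eqref{eqrho} reduces to $\eps\pa_x\rho=(a-u)\rho$. At the point where the mass fraction is $\lambda$, we thus have
$$
\eps\rho=\mu\int_0^\lambda\big(a(S,p_\theta)-u\big)\,d\theta .
$$
This quantity must vanish for $\lambda=1$, which determines $u$. It must be nonnegative for $0<\lambda<1$, which restricts the admissible spikes. These two conditions will serve as a definition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy solutions}\label{SecDef}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations}

Let $\calP_1$ be the set of probability measures on $\RR$ with finite first moment. To $\rho\in\calP_1$ we associate
$$
M(x)=\rho\big((-\infty,x]\big),\qquad X(m)=\inf\{x:\ M(x)\ge m\},\quad 0<m<1 .
$$
Then $\rho$ is the image of the Lebesgue measure by $X$. We endow $\calP_1$ with the Wasserstein distance $W_1(\rho,\wt\rho)=\|M-\wt M\|_{L^1}=\|X-\wt X\|_{L^1}$. The set of $m$ for which $y$ lies between $X(m)$ and $\wt X(m)$ has measure $|M-\wt M|(y)$ for a.e. $y$. Therefore, for $\gamma\ge0$,
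\begin{equation}\label{between}
\int_0^1\Big|\int_{\wt X(m)}^{X(m)}\gamma(y)\,dy\Big|\,dm=\int_\RR\gamma\,|M-\wt M|\,dy .
\end{equation}
In particular, if $f(y,m)$ is Lipschitz in $y$ and $|\pa_yf(y,m)|\le\gamma(y)$, then
\begin{equation}\label{basic}
\Big|\int_0^1\big(f(X(m),m)-f(\wt X(m),m)\big)\,dm\Big|\le\int_\RR\gamma\,|M-\wt M|\,dy .
\end{equation}

The heat kernel with diffusivity $D_k$ is denoted by $G_k$. We write $*$ for the convolution in space, and $(G\star f)(t)=\int_0^tG(t-\tau)*f(\tau)\,d\tau$. We shall use the following consequence of \cite[Lemma 7.1.1]{Henry}.

\begin{lemma}\label{gronwall}
Let $y\ge0$ be integrable on $(0,T)$ and satisfy, almost everywhere,
$$
y(t)\le f(t)+C_0\int_0^t(t-\tau)^{-1/2}y(\tau)\,d\tau ,
$$
where $f\ge0$ is either nondecreasing or a multiple of $t^{-1/2}$. Then $y\le Cf$ almost everywhere, with $C$ depending only on $C_0$ and $T$.
\end{lemma}

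\subsection{Definition and mass coordinate}

For $\eps=0$ we consider pairs such that
\begin{equation}\label{class}
\rho\in C([0,T];\calP_1),\quad S\in C_b([0,T]\times\RR),\quad \pa_xS,\ \sqrt t\,\pa_tS\in L^\infty((0,T)\times\RR).
\end{equation}
If such a pair solves \eqref{eqS}, then $\pa_{xx}S(t)$ is a locally finite measure for a.e. $t$. Thus $\pa_xS(t)$ has one-sided limits, and it can jump only at the atoms of $\rho(t)$. We set
\begin{equation}\label{defu}
p_\theta=(1-\theta)\,\pa_xS(t,x^-)+\theta\,\pa_xS(t,x^+),\qquad
u(t,x)=\int_0^1a\big(S(t,x),p_\theta\big)\,d\theta .
\end{equation}

\begin{definition}\label{defsol}
A pair satisfying \eqref{class} is a {\bf weak solution} of the limit system if \eqref{eqS} and $\pa_t\rho+\pa_x(u\rho)=0$ hold in the sense of distributions. It is an {\bf entropy solution} if moreover, for a.e. $t$ and at every atom of $\rho(t)$,
\begin{equation}\label{chord}
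\int_0^\lambda\big(a(S,p_\theta)-u\big)\,d\theta\ge0\qquad\mbox{for all }\lambda\in[0,1].
\end{equation}
\end{definition}

The cases $\eps=0$ and $\eps>0$ can be put in a common form. For a regular solution, \eqref{defu} is just $u=a(S,\pa_xS)$. For a weak or a regular solution and $m\in[0,1]$, we set $d_k=D_k-\eps$ and
\begin{equation}\label{defP}
P_k(t,x,m)=\pa_xS_k+\frac{h_k(S)}{d_k}\big(M(t,x)-m\big),\qquad b(t,x,m)=a(S,P).
\end{equation}
Equation \eqref{eqS} gives
\begin{equation}\label{dxP}
D_k\pa_xP_k=\pa_tS_k-g_k(S)+\frac{D_k}{d_k}(M-m)\,\pa_x\big(h_k(S)\big)+\frac{\eps}{d_k}h_k(S)\rho .
\end{equation}
When $\eps=0$ the measure $\rho$ has disappeared from the right-hand side. Thus, for a.e. $t$, $P$ has a representative which is Lipschitz in $x$, and we always use it. Every weak solution satisfies, for some $\Lambda$,
\begin{equation}\label{Lambda}
|S|+|\pa_xS|+\sqrt t\,|\pa_tS|+\sqrt t\,|\pa_xP|\le\Lambda .
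\end{equation}
This bound implies $|b|+\sqrt t\,|\pa_xb|\le C$, with $C$ depending only on $\Lambda$, $T$ and the coefficients.

\begin{lemma}\label{lagr}
Let $(\rho,S)$ be a weak solution ($\eps=0$) or a regular solution ($\eps>0$). Then $X$ is Lipschitz from $[0,T]$ to $L^1(0,1)$, and for a.e. $t$ the following holds.
\begin{enumerate}
\item For every bounded Borel function $\psi$,
\begin{equation}\label{flux}
\int_\RR\psi\,u\,d\rho=\int_0^1\psi(X)\,b(t,X,m)\,dm .
\end{equation}
\item There is $\Pi(t,\cdot)\in W_0^{1,1}(0,1)$ such that
\begin{equation}\label{eqX}
\pa_tX=b(t,X,m)-\pa_m\Pi,\qquad\int_{(0,1)}\Pi\,dX=\eps .
\end{equation}
\item If $\eps>0$, then $\Pi\ge0$. If $\eps=0$, then $\pa_tX=u(t,X)$, and $\Pi\ge0$ is equivalent to \eqref{chord}.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking one-sided limits in \eqref{defP}, we find $P(t,x,M(t,x^\pm))=\pa_xS(t,x^\pm)$. As $P$ is affine in $m$,
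\begin{equation}\label{ptheta}
P\big(t,x,(1-\theta)M(t,x^-)+\theta M(t,x)\big)=p_\theta .
\end{equation}
Hence $b(t,X,m)=u(t,X)$ when $X(t,m)$ is not an atom. If $x$ is an atom, $u(t,x)$ is the mean of $b(t,x,\cdot)$ over the interval $(M(t,x^-),M(t,x))$, on which $X=x$. This proves \eqref{flux}.

In both cases $\pa_tM=-u\rho+\eps\pa_x\rho$. If $\eps>0$, we differentiate $M(t,X(t,m))=m$ and get \eqref{eqX} with $\Pi=\eps\rho(t,X)$. Indeed $\|\pa_m\Pi\|_{L^1}=\eps\|\pa_x\rho\|_{L^1}$ and $\int\Pi\,dX=\eps\int\rho\,dx$.

Let $\eps=0$ and $c=\sup|u|$. From $|\pa_tM|\le c\,\pa_xM$ we obtain
$$
M(s,x-c|t-s|)\le M(t,x)\le M(s,x+c|t-s|),
$$
so that $X(\cdot,m)$ is $c$-Lipschitz for every $m$. For $m<m'$, the function $X(\cdot,m')-X(\cdot,m)$ is nonnegative, so its derivative vanishes at each of its zeros where it exists. Thus, for a.e. $t$, $\pa_tX$ is a.e. constant on each interval where $X(t,\cdot)$ is constant. Since $X(t,\cdot)$ is injective elsewhere, $\pa_tX=v(t,X)$ for some bounded $v$. Differentiating $\int\psi(X)\,dm$ for test functions $\psi$, we get $\pa_x((v-u)\rho)=0$. The measure $(v-u)\rho$ is finite, hence zero, and $\pa_tX=u(t,X)$.

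Finally we set $\Pi(t,m)=\int_0^m\big(b(t,X,m')-u(t,X)\big)\,dm'$. By the first paragraph, $\Pi$ vanishes outside the open intervals associated with the atoms, which $dX$ does not charge. On such an interval, $\Pi$ is the mass of the atom times the integral in \eqref{chord}.
\end{proof}

\subsection{Main results}

In the first two statements \eqref{H} is assumed, and $C$ depends only on $T$, on the coefficients $a,g,h,D_k$, and on a bound for the $W^{1,\infty}$ norms of the initial signals.

\begin{theorem}\label{ThWP}
Let $\rho^{ini}\in\calP_1$ and $S^{ini}\in W^{1,\infty}(\RR)^n$. For every $T>0$ the limit system has a unique entropy solution with these data. Two entropy solutions satisfy, for $t\le T$,
$$
W_1(\rho(t),\wt\rho(t))+\|S(t)-\wt S(t)\|_\infty\le C\big(W_1(\rho^{ini},\wt\rho^{\,ini})+\|S^{ini}-\wt S^{ini}\|_\infty\big).
$$
\end{theorem}

\begin{theorem}\label{ThConv}
For $0<\eps\le\eps_0$, regular solutions $(\rho_\eps,S_\eps)$ of \eqref{eqrho}--\eqref{eqS} are global. If $(\rho,S)$ is the solution of Theorem \ref{ThWP}, then for $t\le T$,
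$$
W_1(\rho_\eps(t),\rho(t))+\|S_\eps(t)-S(t)\|_\infty\le C\big(\sqrt\eps+W_1(\rho_\eps^{ini},\rho^{ini})+\|S_\eps^{ini}-S^{ini}\|_\infty\big).
$$
\end{theorem}

The exponent $1/2$ cannot be improved under \eqref{H}, as the case $a=0$, $\rho^{ini}=\delta_0$ shows.

The last result concerns system \eqref{KS}, for which $u=\frac\chi2\big(\pa_xS(x^-)+\pa_xS(x^+)\big)$. We set
$$
K(x)=\tfrac12e^{-|x|},\qquad I(\rho)=\iint\big(1-e^{-|x-y|}\big)\,\rho(dx)\rho(dy).
$$
The quantity $I(\rho)$ is small exactly when most of the mass is close to one point.

\begin{theorem}\label{ThKS}
For the Keller--Segel system \eqref{KS} with $\eps=0$, every weak solution is an entropy solution. Assume that $S^{ini}\in W^{1,\infty}(\RR)$ and that $\rho^{ini}$ is supported in an interval of length $\ell$. Set $B=\|\pa_xS^{ini}\|_\infty$ and $L=\ell+2\chi B$.
\begin{enumerate}
\item There is $T^*\le4Le^L/\chi+4(1+\chi B^2)e^{2L}$ such that $\rho(t)=\delta_{\xi(t)}$ for all $t\ge T^*$.
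\item There is $\xi_\infty\in\RR$ such that $|\xi(t)-\xi_\infty|+\|S(t)-K(\cdot-\xi_\infty)\|_\infty=O(e^{-t/2})$.
\item If the data are regular and $(\rho_\eps,S_\eps)$ solves \eqref{KS} with the same data, then for every $\gamma>0$,
$$
\limsup_{\eps\to0}\ \sup_{T^*\le t\le e^{\gamma/\eps}}I(\rho_\eps(t))\le\frac{4\gamma}{\chi}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{chord} cannot be omitted in general. For \eqref{KS} with $\chi<0$ and $\eps=0$, the pair $(\delta_0,K)$ is a stationary weak solution. The integral in \eqref{chord} equals $\chi\lambda(1-\lambda)/2$, which is negative for $0<\lambda<1$. The entropy solution is therefore a second weak solution with the same data.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the signals}\label{SecS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The memory kernel}

Let $\Gamma$ be the heat kernel with diffusivity $D_*=2\max_kD_k$, and set
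$$
\varphi(s,z)=\int_{|z|}^\infty\Gamma(s,y)\,dy,\qquad \kappa(s,z)=\frac{|z|}{2s}\,\Gamma(s,z)=D_*|\pa_z\Gamma(s,z)| .
$$
Direct computation gives
\begin{equation}\label{phi}
0\le\varphi\le\tfrac12,\qquad\pa_s\varphi=\kappa,\qquad|\pa_z\varphi|\le Cs^{-1/2},\qquad\pa_{zz}\varphi\le\kappa/D_* .
\end{equation}
The last inequality holds in the sense of distributions, the Dirac mass at $z=0$ having a negative coefficient. Since $D_*\ge2D_k$, we also have
\begin{equation}\label{kernels}
|\pa_zG_k|+|z\,\pa_{zz}G_k|\le C\kappa,\quad\kappa\le Cs^{-1},\quad G_k\le Cs^{-1/2},\quad|\pa_{zz}G_k|\le Cs^{-3/2}.
\end{equation}
For a family $w(\tau)$ of nonnegative measures we define
$$
\calN[w](t)=\sup_{x\in\RR}\int_0^t\!\!\int_\RR\kappa(t-\tau,x-y)\,w(\tau,dy)\,d\tau .
$$
For a point mass on a Lipschitz curve, the finiteness of $\calN$ is a classical fact about heat potentials, see \cite{Fried}. We need a version which allows diffusion and grows slowly with the speed.

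\begin{lemma}\label{memory}
Let $\rho\in C([0,T];\calP_1)$ solve $\pa_t\rho+\pa_x(u\rho)=\eps\pa_{xx}\rho$, with $|u|\le c$ and $0\le\eps\le\eps_0$. Then for $0<\sigma\le t\le T$ and $x\in\RR$,
\begin{equation}\label{short}
\int_{t-\sigma}^t\int_\RR\kappa(t-\tau,x-y)\,\rho(\tau,dy)\,d\tau\le1+Cc\sqrt\sigma ,
\end{equation}
where $C$ depends only on $D_*$. Consequently $\calN[\rho](t)\le C_T\big(1+\log(1+c)\big)$.
\end{lemma}

\begin{proof}
We test the equation with $\varphi(t-\tau,x-y)$, mollified in $y$, on $t-\sigma\le\tau\le t'$, where $t'<t$. We use \eqref{phi} and $\eps\le D_*/2$, then remove the mollification. This gives
$$
-\frac12\le\Big[\int\varphi\,d\rho\Big]_{t-\sigma}^{t'}\le-\frac12\int_{t-\sigma}^{t'}\int\kappa\,d\rho\,d\tau+Cc\int_0^\sigma s^{-1/2}ds ,
$$
and \eqref{short} follows as $t'\to t$. For the second assertion, take $\sigma=\min(t,(1+c)^{-2})$ and use $\kappa\le C/s$ for $s\ge\sigma$.
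\end{proof}

\subsection{Splitting of the gradient}

\begin{lemma}\label{split}
Let $(\rho,S)$ be a weak or a regular solution, and $H_k=h_k(S)$. Then, almost everywhere,
\begin{equation}\label{repP}
P_k=\pa_xG_k(t)*S_k^{ini}+\pa_xG_k\star g_k(S)+\frac{H_k}{d_k}(R_k-m)+Q_k ,
\end{equation}
where
\begin{align}
R_k&=G_k(t)*M^{ini}-G_k\star(u\rho),\label{defR}\\
Q_k(t,x)&=\int_0^t\!\!\int_\RR\pa_xG_k(t-\tau,x-y)\big(H_k(\tau,y)-H_k(t,x)\big)\rho(\tau,dy)\,d\tau .\label{defQ}
\end{align}
\end{lemma}

\begin{proof}
All the integrals converge absolutely, by \eqref{kernels} and Lemma \ref{memory}. The functions $S_k$ and $M$ are bounded solutions of \eqref{eqS} and of $\pa_tM-D_k\pa_{xx}M=-u\rho-d_k\pa_x\rho$. Duhamel's formula gives
\begin{equation}\label{duhamel}
S_k=G_k(t)*S_k^{ini}+G_k\star\big(g_k(S)+H_k\rho\big)
\end{equation}
and $M=R_k-d_k\,\pa_xG_k\star\rho$. Hence $\pa_xG_k\star(H_k\rho)=H_k(R_k-M)/d_k+Q_k$. It remains to differentiate \eqref{duhamel} and to insert the result in \eqref{defP}.
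\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{apriori}
Regular solutions are global. On $[0,T]$ they satisfy \eqref{Lambda}, with $\Lambda$ depending only on $T$, on the coefficients and on $\|S^{ini}\|_{W^{1,\infty}}$. In particular $\Lambda$ is independent of $\eps\in(0,\eps_0]$ and of $\rho^{ini}$.
\end{proposition}

\begin{proof}
We work on an interval $[0,T']\subset[0,T]$ on which the solution exists. The constants do not depend on $T'$.

{\it Bounds on $S$ and $\pa_xS$.} Since $\rho$ has mass one, \eqref{duhamel} gives
$$
\|S(t)\|_\infty\le C+C\int_0^t(t-\tau)^{-1/2}\|S(\tau)\|_\infty\,d\tau ,
$$
and $|S|\le C$ by Lemma \ref{gronwall}. Let $c$ be the supremum of $|u|$ on $[0,T']\times\RR$, which is finite. Differentiating \eqref{duhamel} and using Lemma \ref{memory}, we get
$$
\|\pa_xS(t)\|_\infty\le C+C\calN[\rho](t)\le C\big(1+\log(1+c)\big).
$$
By \eqref{H}, $c\le C(1+\log(1+c))^q$. Hence $c\le C$ and $|\pa_xS|\le C$.

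{\it Bound on $\rho$.} We may assume $c>0$. For $0\le t_0<t$, Duhamel's formula for \eqref{eqrho} gives
$$
\|\rho(t)\|_\infty\le\frac1{\sqrt{4\pi\eps(t-t_0)}}+c\int_{t_0}^t\frac{\|\rho(\tau)\|_\infty}{\sqrt{\pi\eps(t-\tau)}}\,d\tau .
$$
Thus $N=\sup_{t_0<\tau\le t}\sqrt{\tau-t_0}\,\|\rho(\tau)\|_\infty$ satisfies $N\le(4\pi\eps)^{-1/2}+c\sqrt{\pi(t-t_0)/\eps}\,N$. Choosing $t-t_0=\min(t,\eps/(4\pi c^2))$, we obtain
\begin{equation}\label{rhoinf}
\|\rho(t)\|_\infty\le\max\big((\pi\eps t)^{-1/2},\,2c/\eps\big).
\end{equation}
The solution is therefore global, and $\eps\rho\le Ct^{-1/2}$ on $[0,T]$.

{\it Bounds on $\pa_tS$ and $\pa_xP$.} Let $y(t)=\|\pa_tS(t)\|_\infty$. We differentiate \eqref{repP} with respect to $x$. The first two terms give $\pa_xG_k(t)*\pa_xS_k^{ini}$ and $\pa_xG_k\star\pa_x(g_k(S))$, which are bounded by $Ct^{-1/2}$. Next, $|R_k|\le C$ and
$$
|\pa_xR_k|\le G_k(t)*\rho^{ini}+C\calN[\rho](t)\le Ct^{-1/2}.
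$$
Finally $|H_k(\tau,z)-H_k(t,x)|\le C|x-z|+C\int_\tau^ty$, so that by \eqref{kernels} and Fubini's theorem,
$$
|\pa_xQ_k|\le C\calN[\rho](t)+C\int_0^t(t-\tau)^{-3/2}\int_\tau^ty(s)\,ds\,d\tau\le C+C\int_0^t\frac{y(s)}{\sqrt{t-s}}\,ds .
$$
On the other hand, \eqref{dxP} and the bound on $\eps\rho$ give $y(t)\le C\|\pa_xP(t)\|_\infty+Ct^{-1/2}$. Altogether,
$$
y(t)+\|\pa_xP(t)\|_\infty\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}y(s)\,ds ,
$$
and Lemma \ref{gronwall} ends the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence, uniqueness and convergence}\label{SecStab}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorems \ref{ThWP} and \ref{ThConv} follow from a single estimate. Let $(\rho,S)$ and $(\wt\rho,\wt S)$ be two solutions with diffusivities $\eps,\wt\eps\in[0,\eps_0]$. Each is a regular solution if its diffusivity is positive, and an entropy solution otherwise. We assume that both satisfy \eqref{Lambda}. Up to Proposition \ref{stab}, constants depend only on $\Lambda$, $T$ and the coefficients. We set
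\begin{gather*}
w=|M-\wt M|,\qquad e(t)=\|w(t)\|_{L^1}=W_1(\rho(t),\wt\rho(t)),\\
\beta(t)=\|S(t)-\wt S(t)\|_\infty+\sup_{x,m}|P-\wt P|(t,x,m),\\
\delta=e(0)+\|S^{ini}-\wt S^{ini}\|_\infty+\sqrt{\eps+\wt\eps},\qquad E(t)=\delta+\int_0^t\beta(\tau)\,d\tau .
\end{gather*}
The function $\beta$ is bounded, and $|b-\wt b|\le C\beta$. By Lemma \ref{memory}, $\calN[\rho]+\calN[\wt\rho]\le C$.

\subsection{Comparison of the densities}

The important term in the next lemma is $\calN[w]$, which is not controlled by $\sup e$.

\begin{lemma}\label{compdens}
For all $t\in[0,T]$, we have $e(t)+\calN[w](t)\le CE(t)$.
\end{lemma}

\begin{proof}
Fix $t_0\in(0,T]$, $x_0\in\RR$ and $\eta>0$. For $t<t_0$ we write $\kappa_0(t,y)=\kappa(t_0-t,y-x_0)$ and
$$
\Phi(t,x)=x+\int_{x_0}^x\varphi(t_0-t,y-x_0)\,dy .
$$
By \eqref{phi},
$$
1\le\pa_x\Phi\le\tfrac32,\qquad|\pa_{xx}\Phi|\le C(t_0-t)^{-1/2},\qquad\pa_t\pa_x\Phi=-\kappa_0 .
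$$
Let $\omega(r)=\sqrt{r^2+\eta^2}$, $r=\Phi(t,X)-\Phi(t,\wt X)$ and $F(t)=\int_0^1\omega(r)\,dm$. Then $e\le F\le\frac32e+\eta$. By Lemma \ref{lagr}, $F$ is locally Lipschitz on $[0,t_0)$ and $F'=F_1+F_2+F_3$, where
\begin{align*}
F_1&=-\int_0^1\omega'(r)\int_{\wt X}^X\kappa_0(t,y)\,dy\,dm,\\
F_2&=\int_0^1\omega'(r)\big(\pa_x\Phi(t,X)\,b(t,X,m)-\pa_x\Phi(t,\wt X)\,\wt b(t,\wt X,m)\big)\,dm,\\
F_3&=-\int_0^1\Psi(X,\wt X)\,\pa_m\Pi\,dm-\int_0^1\Psi(\wt X,X)\,\pa_m\wt\Pi\,dm,
\end{align*}
and $\Psi(x,y)=\omega'\big(\Phi(t,x)-\Phi(t,y)\big)\,\pa_x\Phi(t,x)$.

In $F_1$, the factor $\omega'(r)$ has the sign of $X-\wt X$. If $|X-\wt X|\ge\eta$, then $|r|\ge\eta$ and $|\omega'(r)|\ge\frac12$. Otherwise the inner integral is at most $\int_{-\eta}^\eta\kappa_0(t,X+z)\,dz$ in absolute value. With \eqref{between}, this gives
$$
F_1\le-\frac12\int_\RR\kappa_0\,w\,dy+f(t),\qquad f(t)=\frac12\int_{-\eta}^\eta\int_\RR\kappa_0(t,y+z)\,\rho(t,dy)\,dz ,
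$$
and $\int_0^{t_0}f\,dt\le\eta\,\calN[\rho](t_0)\le C\eta$.

The function $b\,\pa_x\Phi$ is Lipschitz in $x$ with constant $\lambda(t)=C\big(t^{-1/2}+(t_0-t)^{-1/2}\big)$. Since $|\omega'|\le1$, we get $F_2\le\lambda F+C\beta$.

The function $\Psi$ is bounded, nonincreasing in $y$, and Lipschitz in $x$ with constant $A(t)=C\big(\eta^{-1}+(t_0-t)^{-1/2}\big)$. Both $X$ and $\wt X$ are nondecreasing in $m$. Hence $\zeta=\Psi(X,\wt X)$ satisfies the one-sided estimate
$$
\zeta(m')-\zeta(m)\le A\big(X(m')-X(m)\big)\qquad\mbox{for }m<m' ,
$$
that is, $d\zeta\le A\,dX$. We integrate by parts on compact subintervals of $(0,1)$. The boundary terms tend to zero because $\Pi(0)=\Pi(1)=0$. Since $\Pi\ge0$, \eqref{eqX} gives
$$
-\int_0^1\zeta\,\pa_m\Pi\,dm\le A\int\Pi\,dX=A\eps .
$$
The second term of $F_3$ is symmetric, so $F_3\le A(\eps+\wt\eps)$.

We have proved
$$
F'+\frac12\int_\RR\kappa_0\,w\,dy\le\lambda F+C\beta+f+A(\eps+\wt\eps).
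$$
As $\int_0^{t_0}\lambda\,dt\le C$, the usual Gronwall lemma yields
$$
e(t_0)+\int_0^{t_0}\!\!\int_\RR\kappa_0\,w\,dy\,dt\le C\Big(e(0)+\eta+(\eps+\wt\eps)\big(1+\eta^{-1}\big)+\int_0^{t_0}\beta\,dt\Big).
$$
We choose $\eta=\sqrt{\eps+\wt\eps}$, or let $\eta\to0$ if $\eps=\wt\eps=0$, and take the supremum over $x_0$.
\end{proof}

\subsection{Comparison of the signals}

\begin{lemma}\label{compsig}
We have $\|S(t)-\wt S(t)\|_\infty\le CE(t)$ and, for a.e. $t$,
$$
\beta(t)\le Ct^{-1/2}E(t)+C\int_0^t(t-\tau)^{-1/2}\beta(\tau)\,d\tau .
$$
\end{lemma}

\begin{proof}
We drop the index $k$, and use throughout Lemma \ref{compdens} and the monotonicity of $E$. By \eqref{basic} with $f=G(t-\tau,x-y)H(\tau,y)$,
$$
\big|G\star\big(H(\rho-\wt\rho)\big)\big|\le C\calN[w](t)+C\int_0^t(t-\tau)^{-1/2}e(\tau)\,d\tau\le CE(t).
$$
Hence \eqref{duhamel} gives
$$
\|S(t)-\wt S(t)\|_\infty\le CE(t)+C\int_0^t(t-\tau)^{-1/2}\|S(\tau)-\wt S(\tau)\|_\infty\,d\tau ,
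$$
and the first assertion follows from Lemma \ref{gronwall}.

We now compare the terms of \eqref{repP}. The differences of the first two are bounded by $Ct^{-1/2}\delta$ and $CE(t)$. We also have $|H/d-\wt H/\wt d|\le CE(t)$, and $R$, $\wt R$ are bounded. It remains to estimate $R-\wt R$ and $Q-\wt Q$.

By the expression \eqref{flux} of the flux,
$$
G\star(u\rho)(t,x)=\int_0^t\!\!\int_0^1G\big(t-\tau,x-X(\tau,m)\big)\,b\big(\tau,X(\tau,m),m\big)\,dm\,d\tau .
$$
We replace first $X$ by $\wt X$, then $b$ by $\wt b$. The $y$-derivative of $G(t-\tau,x-y)\,b(\tau,y,m)$ is bounded by $C\kappa(t-\tau,x-y)+C\tau^{-1/2}(t-\tau)^{-1/2}$. Thus \eqref{basic} gives
$$
|R-\wt R|\le Ct^{-1/2}e(0)+C\calN[w](t)+C\sup_{[0,t]}e+C\int_0^t(t-\tau)^{-1/2}\beta(\tau)\,d\tau .
$$

In \eqref{defQ} we replace first $\rho$ by $\wt\rho$, then $H$ by $\wt H$. By \eqref{Lambda},
$$
|H(\tau,y)-H(t,x)|\le C|x-y|+C(t-\tau)\,t^{-1/2}.
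$$
So, by \eqref{kernels}, the $y$-derivative of $\pa_xG(t-\tau,x-y)\big(H(\tau,y)-H(t,x)\big)$ is bounded by $C\kappa(t-\tau,x-y)+Ct^{-1/2}(t-\tau)^{-1/2}$. Therefore
$$
|Q-\wt Q|\le C\calN[w](t)+C\sup_{[0,t]}e+C\calN[\wt\rho](t)\sup_{[0,t]}\|S-\wt S\|_\infty\le CE(t).
$$
Adding these bounds gives the second assertion.
\end{proof}

\begin{proposition}\label{stab}
For $t\le T$, we have $W_1(\rho(t),\wt\rho(t))+\|S(t)-\wt S(t)\|_\infty\le C\delta$. Moreover $\beta(t)\le C\delta\,t^{-1/2}$ for a.e. $t$.
\end{proposition}

\begin{proof}
Since $t^{-1/2}\le(t-\tau)^{-1/2}$, Lemma \ref{compsig} gives
$$
\beta(t)\le C\delta\,t^{-1/2}+C\int_0^t(t-\tau)^{-1/2}\beta(\tau)\,d\tau .
$$
By Lemma \ref{gronwall}, $\beta\le C\delta\,t^{-1/2}$, so that $E\le C\delta$. We conclude with Lemmas \ref{compdens} and \ref{compsig}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems \ref{ThWP} and \ref{ThConv}]
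Uniqueness is Proposition \ref{stab} with $\delta=0$.

For existence, let $\eps_j\to0$, and choose regular data such that $\rho_j^{ini}\to\rho^{ini}$ in $\calP_1$ and $S_j^{ini}\to S^{ini}$ uniformly, with $\|S_j^{ini}\|_{W^{1,\infty}}\le\|S^{ini}\|_{W^{1,\infty}}$. By Proposition \ref{apriori}, the corresponding regular solutions satisfy \eqref{Lambda} with a common $\Lambda$. By Proposition \ref{stab}, $(\rho_j,S_j)$ converges in $C([0,T];\calP_1\times C_b(\RR)^n)$ to a pair $(\rho,S)$, and $\sqrt t\,P_j$ converges uniformly.

The limit satisfies \eqref{class} and \eqref{eqS}. Passing to the limit in \eqref{defP} in the sense of distributions, we see that $\lim P_j$ is the function $P$ associated with $(\rho,S)$ for $\eps=0$. In particular $(\rho,S)$ satisfies \eqref{Lambda} with the same $\Lambda$. Since $X_j\to X$ in $C([0,T];L^1)$, we get
$$
b_j(t,X_j,m)\longrightarrow b(t,X,m)\qquad\mbox{in }L^1((0,T)\times(0,1)).
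$$
The proof of \eqref{flux} uses only \eqref{class} and \eqref{eqS}, so this identity holds for $(\rho,S)$. Hence $u_j\rho_j\to u\rho$ in the sense of distributions, and $(\rho,S)$ is a weak solution.

For each $m$, the nonnegative functions $\Pi_j=\int_0^m\big(b_j(t,X_j,m')-\pa_tX_j\big)\,dm'$ converge to $\Pi(\cdot,m)$ in $\mathcal D'(0,T)$. Thus, for a.e. $t$, $\Pi(t,m)\ge0$ for all rational $m$, and then for all $m$ by continuity. By Lemma \ref{lagr}, $(\rho,S)$ is an entropy solution.

The estimates of both theorems now follow from Propositions \ref{apriori} and \ref{stab}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics of spikes}\label{SecSpikes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The attractive case}

\begin{proposition}\label{sticky}
Assume that $\sum_kD_k^{-1}h_k(s)\,\pa_{p_k}a(s,p)\ge0$ for all $(s,p)$, as is the case for \eqref{KS}. Then:
\begin{enumerate}
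\item Every weak solution is an entropy solution.
\item If $X(t_0,m)=X(t_0,m')$, then $X(t,m)=X(t,m')$ for all $t\ge t_0$.
\item If $\rho^{ini}=\sum_{i=1}^N\mu_i\delta_{x_i^0}$, then $\rho(t)=\sum_{i=1}^N\mu_i\delta_{x_i(t)}$ with $x_i'=u(t,x_i)$ a.e., and two spikes which meet stay together.
\end{enumerate}
\end{proposition}

\begin{proof}
The assumption means that $b$ is nonincreasing in $m$. By \eqref{ptheta}, $a(S,p_\theta)$ is then nonincreasing in $\theta$, which implies \eqref{chord}. Moreover, for $x<y$,
$$
u(t,y)-u(t,x)\le b(t,y,M(t,x))-b(t,x,M(t,x))\le Ct^{-1/2}(y-x).
$$
Since $\pa_tX=u(t,X)$, we get $X(t,m')-X(t,m)\le C\big(X(t_0,m')-X(t_0,m)\big)$ for $t_0\le t\le T$ and a.e. $m<m'$. By left continuity this holds for all $m<m'$. The last two assertions follow.
\end{proof}

\subsection{Finite time of collapse}

We now consider \eqref{KS}, and write $G=G_1$. We split the signal as $S=S^0+V$, where
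$$
S^0(t)=e^{-t}G(t)*S^{ini},\qquad V(t)=\int_0^te^{-(t-\tau)}G(t-\tau)*\rho(\tau)\,d\tau .
$$
Then $|\pa_xS^0|\le Be^{-t}$. We also set
$$
Z=V-K*\rho,\qquad\calE=\tfrac12\|Z\|_{H^1}^2+\tfrac14I(\rho).
$$
Since $Z(0)=-K*\rho^{ini}$ and $\|K*\rho\|_{H^1}^2=\int K*\rho\,d\rho=\frac12(1-I(\rho))$, we have $\calE(0)=\frac14$. With the convention $K'(0)=0$, the velocity is
\begin{equation}\label{uKS}
u=\chi\big(K'*\rho+\pa_xZ+\pa_xS^0\big).
\end{equation}

\begin{lemma}\label{energy}
For $\eps=0$, $\calE$ is locally absolutely continuous and
$$
\calE'+\|Z-\pa_{xx}Z\|_{L^2}^2+\frac1{2\chi}\int u^2\,d\rho\le\frac\chi2B^2e^{-2t}.
$$
\end{lemma}

\begin{proof}
We have $\pa_tZ-\pa_{xx}Z+Z=K'*(u\rho)$. The right-hand side belongs to $L^\infty(0,T;L^2)$ and $Z(0)\in H^1$. Hence $Z\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and we may multiply by $Z-\pa_{xx}Z$:
$$
\frac12\frac d{dt}\|Z\|_{H^1}^2+\|Z-\pa_{xx}Z\|_{L^2}^2=-\int u\,\pa_xZ\,d\rho .
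$$
Next, $\frac14I(\rho)=\frac14-\frac12\iint K(X(m)-X(m'))\,dm\,dm'$. We have $\pa_tX=u(t,X)$, so the relative velocity vanishes when $X(m)=X(m')$. Thus $\frac d{dt}\frac14I(\rho)=-\int u\,(K'*\rho)\,d\rho$. Adding and using \eqref{uKS}, we find
$$
\calE'+\|Z-\pa_{xx}Z\|_{L^2}^2=-\frac1\chi\int u^2\,d\rho+\int u\,\pa_xS^0\,d\rho ,
$$
and Young's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThKS}, items 1 and 2]
Weak solutions are entropy solutions by Proposition \ref{sticky}. Let $x_-(t)$ and $x_+(t)$ be the endpoints of the support of $\rho(t)$. They are the limits of $X(t,m)$ as $m\to0$ and $m\to1$, so they are finite and locally Lipschitz. For a.e. $t$, either $x_+(t)$ is an atom and $X(t,m)=x_+(t)$ for $m$ close to $1$, or $u(t,\cdot)$ is continuous at $x_+(t)$. In both cases $u(t,X(t,m))\to u(t,x_+(t))$ as $m\to1$. By dominated convergence $x_+'=u(t,x_+)$ a.e., and similarly $x_-'=u(t,x_-)$.

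We first show that the support stays bounded. Let $x^*(t)=\max_{[0,t]}x_+$. For $y\le x^*(t)$ and $z>0$, we have $G(s,x^*+z-y)\le G(s,x^*-z-y)$. Hence $V(t,x^*+z)\le V(t,x^*-z)$, and the mean of the one-sided derivatives of $V(t)$ at $x^*(t)$ is nonpositive. It follows that $u(t,x^*)\le\chi Be^{-t}$. For a.e. $t$, either $x^*>x_+$ and $(x^*)'=0$, or $x^*=x_+$ and $(x^*)'=u(t,x^*)$. Therefore $x_+(t)\le x_+(0)+\chi B$. The same argument applies to $x_-$, so that $x_+-x_-\le L$ for all times.

If $x_-<x_+$, the masses $\mu_\pm=\rho(t,\{x_\pm\})$ satisfy $\mu_-+\mu_+\le1$. Thus
$$
(K'*\rho)(x_+)-(K'*\rho)(x_-)\le-\tfrac12e^{-L}\big((1-\mu_+)+(1-\mu_-)\big)\le-\tfrac12e^{-L}.
$$
Moreover $\pa_xZ=K'*(Z-\pa_{xx}Z)$ and $\|K'\|_{L^2}=\frac12$. By \eqref{uKS},
$$
(x_+-x_-)'\le-\frac\chi2e^{-L}+\chi\|Z-\pa_{xx}Z\|_{L^2}+2\chi Be^{-t}.
$$
Lemma \ref{energy} gives $\int_0^\infty\|Z-\pa_{xx}Z\|_{L^2}^2\,dt\le\frac14(1+\chi B^2)$. So, if $x_-<x_+$ on $[0,t)$,
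$$
\frac\chi2e^{-L}\,t\le L+\frac\chi2\sqrt{(1+\chi B^2)\,t}.
$$
One of the two terms on the right is at least half of the left-hand side. Hence $t\le4Le^L/\chi$ or $t\le4(1+\chi B^2)e^{2L}$. The support is thus reduced to a point at some time $T^*$ obeying the stated bound, and it remains so by Proposition \ref{sticky}.

For $t\ge T^*$ we have $I(\rho)=0$. Let $y=\|Z\|_{H^1}^2$, so that $y\le\|Z-\pa_{xx}Z\|_{L^2}^2$. Lemma \ref{energy} gives
$$
(e^ty)'+\frac1\chi e^t\,\xi'(t)^2\le\chi B^2e^{-t}.
$$
Hence $y=O(e^{-t})$ and $\int_{T^*}^\infty e^t\xi'^2\,dt<\infty$. By the Cauchy--Schwarz inequality, $\int_t^\infty|\xi'|=O(e^{-t/2})$. Since $S=K(\cdot-\xi)+Z+S^0$, item 2 follows.
\end{proof}

\subsection{Lifetime of the spike}

\begin{proof}[Proof of Theorem \ref{ThKS}, item 3]
In this proof $C$ is independent of $t$ and $\eps$. We define $V_\eps$, $Z_\eps$, $\calE_\eps$ as above, from $\rho_\eps$.

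Let $c$ be the supremum of $|u_\eps|$ on a bounded time interval. We apply \eqref{short} with $\sigma=\min(t,(1+c)^{-2})$, and use $\kappa\le C/s$ for $s\ge\sigma$. Thanks to the factor $e^{-s}$ in $V_\eps$, we obtain $c\le\chi B+C(1+\log(1+c))$. Thus $u_\eps$ is bounded uniformly in $t$ and $\eps$, and $\int|x|\rho_\eps\,dx\le C(1+t)$. Comparison with a Laplace density gives $\int\rho\log\rho\ge-\log(2e\int|x|\rho)$. Together with \eqref{rhoinf}, we get
\begin{equation}\label{entropy}
-\log\big(C(1+t)\big)\le\int\rho_\eps\log\rho_\eps\,dx\le\log(C/\eps)\qquad\mbox{for }t\ge1 .
\end{equation}

Consider the free energy $\calF_\eps=\calE_\eps+\frac\eps\chi\int\rho_\eps\log\rho_\eps\,dx$. The density is transported by $v=u_\eps-\eps\,\pa_x\rho_\eps/\rho_\eps$, and $\frac d{dt}\int\rho_\eps\log\rho_\eps=\int v\,\pa_x\rho_\eps$. The computation of Lemma \ref{energy}, with the flux $v\rho_\eps$, gives
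$$
\calF_\eps'+\|Z_\eps-\pa_{xx}Z_\eps\|_{L^2}^2=-\frac1\chi\int v^2\rho_\eps+\int v\,\pa_xS^0\rho_\eps\le\frac\chi2B^2e^{-2t}.
$$

Fix $N\ge\max(1,T^*)$. Below, $o(1)$ refers to $\eps\to0$ with $N$ fixed. By Theorem \ref{ThConv} and item 1,
$$
I(\rho_\eps(t))\le2W_1\big(\rho_\eps(t),\delta_{\xi(t)}\big)=o(1)\qquad\mbox{uniformly on }[T^*,2N].
$$
The free energy inequality and \eqref{entropy} give $\int_0^{2N}\|Z_\eps\|_{H^1}^2\,dt\le\frac14(1+\chi B^2)+o(1)$. There is therefore $t_\eps\in[N,2N]$ such that
$$
\calF_\eps(t_\eps)\le\frac{1+\chi B^2}{8N}+o(1).
$$
For $2N\le t\le e^{\gamma/\eps}$, we deduce
\begin{align*}
\frac14I(\rho_\eps(t))&\le\calF_\eps(t_\eps)+\frac\chi4B^2e^{-2N}+\frac\eps\chi\log\big(C(1+t)\big)\\
&\le\frac{1+\chi B^2}{8N}+\frac\chi4B^2e^{-2N}+\frac\gamma\chi+o(1).
\end{align*}
We let $\eps\to0$, then $N\to\infty$.
\end{proof}

\end{document}
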